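\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\kla}[1]{\langle #1\rangle}
\newcommand{\seq}[2]{\langle #1\;|\;#2\rangle}
\newcommand{\st}{\;|\;}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Tlim}{T_{\mathrm{lim}}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\GCH}{\ensuremath{\mathsf{GCH}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Diagonal chains and the memory of winning strategies}
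\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diagonal chain forcing is used to show, in \ZFC, that a complete subalgebra of a $\sigma$-closed complete Boolean algebra need not be $\sigma$-closed. In particular, a $\sigma$-strategically closed forcing need not be equivalent to a $\sigma$-closed one. This settles a question of Jech, to which Jech and Shelah had given a consistent negative answer. A version of the construction with finite chains yields, consistently, a zero-dimensional Hausdorff space on which Nonempty has a winning strategy in the Banach--Mazur game, but no winning $k$-tactic for any $k$. Hence it is independent of \ZFC{} whether winning strategies on $T_3$ spaces can always be replaced by winning $2$-tactics.
\end{abstract}

\keywords{Closed forcing, strategic closure, complete subalgebras, Banach--Mazur game, tactics}
\subjclass[2020]{03E40, 03E35, 06E10, 91A44}
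\maketitle

\section{Introduction}

Jech \cite{Jech78}, \cite{Jech84} studied the game in which two players take turns building a decreasing $\omega$-sequence of nonzero elements of a complete Boolean algebra $\B$, the second player winning if the sequence has a nonzero lower bound. Each of the following properties of $\B$ implies the next:
\begin{enumerate}[label=(\arabic*)]
\item\label{item:Closed} $\B$ is $\sigma$-closed, that is, it has a $\sigma$-closed dense subset,
\item\label{item:Tactic} the second player has a winning \emph{tactic}, a strategy that looks only at her opponent's last move,
\item\label{item:Strategy} the second player has a winning strategy.
\end{enumerate}
Every complete subalgebra of a $\sigma$-closed algebra satisfies \ref{item:Strategy}. Jech asked whether \ref{item:Strategy} implies \ref{item:Closed}. For small algebras it does: extending work of Jech, Foreman \cite{Foreman} and Vojt\'a\v{s} \cite{Vojtas}, Veli\v{c}kovi\'c \cite{Velickovic} proved the implication for algebras of density at most $2^\omega$. Jech and Shelah \cite{JechShelah} then forced a $\sigma$-closed algebra with a complete subalgebra that is not $\sigma$-closed. To our knowledge, it has remained open whether a positive answer to Jech's question is consistent.

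We show that it is not. In \ZFC, for every regular uncountable $\kappa$, the completion of some ${<}\kappa$-directed closed forcing has a complete subalgebra for which even \ref{item:Tactic} fails (Theorem \ref{thm:Main}). For $\kappa=\omega_1$, the subalgebra has density at most $(2^{\omega_1})^+$, which is optimal if $2^\omega=2^{\omega_1}$.

There is a parallel problem for the Banach--Mazur game on a topological space. Debs \cite{Debs} found a completely regular space on which the player Nonempty has a winning strategy but no winning tactic. On that space she can win by looking at the last two moves of her opponent, that is, she has a winning $2$-tactic; see \cite{BJS}. Telg\'arsky \cite{Telgarsky} conjectured that for every $k$, some space admits a winning $(k+1)$-tactic but no winning $k$-tactic. Brian, Dow, Milovich and Yengulalp \cite{BDMY} showed that under $\GCH+\square$, Nonempty has a winning $2$-tactic on every $T_3$ space on which she has a winning strategy. The combinatorial principle behind their proof is not a consequence of \ZFC{} (see Brian, Dow and Shelah \cite{BDS}), but this left open whether their conclusion is. We show that consistently, there is a zero-dimensional Hausdorff space on which Nonempty has a winning strategy, but no winning $k$-tactic for any $k$ (Theorem \ref{thm:BM}). This does not decide the consistency of Telg\'arsky's conjecture itself.

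Both constructions resemble the forcing that Cox and Fuchs \cite{CoxFuchs} use to add a \emph{diagonal chain} through a collection $\calS$ of stationary sets. A condition in their forcing has two coordinates. The first is an initial segment of a chain, and the second lists members of $\calS$. The countable ordinal at which a set is listed serves as its label, and the label determines the stages at which the chain attends to that set. They then read off from the combinatorics of $\calS$ which forcing classes the poset belongs to. In our forcing, a condition says \emph{which} requirements the chain must attend to, but it does not fix their labels. A player who remembers a labeling can keep using it. A player who does not can be made to choose new labels forever. The device of hiding the past by enlarging a set of requirements is familiar from \cite{Debs} and from the covering games of \cite{BJS}. The additional difficulty in a Boolean algebra is that the outcome of an infinite run is again a condition, so that one move can do the work of countably many.

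Here is the plan. Section \ref{sec:Background} fixes the terminology on games and projections. In Section \ref{sec:Forcing}, we define the diagonal chain forcing for an arbitrary collection of sets of chains, and in Section \ref{sec:Cover}, we give a combinatorial condition under which it is a projection of a closed forcing. Section \ref{sec:NoTactic} produces a collection that satisfies this condition but admits no tactic. The Banach--Mazur game is treated in Section \ref{sec:BM}. Section \ref{sec:Limitations} discusses the extent to which the results are optimal, and Section \ref{sec:Questions} lists some questions.

\section{Some background}
\label{sec:Background}

\begin{defn}
\label{def:Game}
Let $\P$ be a poset. In the game $G(\P)$, players I and II alternately play conditions
\[p_0\ge q_0\ge p_1\ge q_1\ge\cdots,\]
where I plays the $p_n$. Player II wins if the sequence has a lower bound.

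For $1\le k<\omega$, a \emph{$k$-tactic} is a function $t$ that assigns to every nonempty sequence of at most $k$ conditions an extension of its last term. Player II follows $t$ if $q_n=t(p_{n-k+1},\ldots,p_n)$ for all $n$, where terms with negative index are omitted. A \emph{tactic} is a $1$-tactic.
\end{defn}

\begin{defn}
The \emph{Banach--Mazur game} on a space $X$ is played in the same way with nonempty open subsets of $X$, ordered by inclusion. The players I and II are called \emph{Empty} and \emph{Nonempty}, and Nonempty wins if the sets played have a common point. Her $k$-tactics are defined as above.
\end{defn}

We write $\B(\P)$ for the Boolean completion of $\P$, $\B(\P)^+$ for its nonzero part, and $e:\P\to\B(\P)^+$ for the canonical map. It preserves order and incompatibility and has dense range. We will not check that our posets are separative, so we need a criterion for the failure of tactics that passes to the completion.

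\begin{defn}
A decreasing sequence $\seq{p_n}{n<\omega}$ in $\P$ \emph{vanishes} if every condition has an extension that is incompatible with some $p_n$.
\end{defn}

\begin{lem}
\label{lem:Transfer}
Suppose that for every tactic $t$ on $\P$, there is a vanishing sequence $\seq{p_n}{n<\omega}$ with $p_{n+1}\le t(p_n)$ for all $n$. Then II has no winning tactic in $G(\B(\P)^+)$. In particular, $\B(\P)$ is not $\sigma$-closed.
\end{lem}

\begin{proof}
Let $t^*$ be a tactic on $\B(\P)^+$. Given $p\in\P$, pick $r$ with $e(r)\le t^*(e(p))$. Then $r$ is compatible with $p$, and we let $t(p)$ be a common extension. Let $\seq{p_n}{n<\omega}$ be a vanishing sequence as in the assumption. Since $e(p_{n+1})\le t^*(e(p_n))$, the elements $e(p_n)$ are the moves of I in a run in which II follows $t^*$. If they had a nonzero lower bound, then there would be an $r$ with $e(r)\le e(p_n)$ for all $n$, and every extension of $r$ would be compatible with every $p_n$. So II loses this run.

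If $\B(\P)^+$ had a $\sigma$-closed dense subset, then always moving into that subset would be a winning tactic.
\end{proof}

A poset is \emph{${<}\kappa$-directed closed} if each of its directed subsets of size less than $\kappa$ has a lower bound. By a \emph{projection}, we mean an order preserving surjection $\pi:\Q\to\P$ such that whenever $p\le\pi(q)$, there is a $q'\le q$ with $\pi(q')\le p$. The following is standard; see \cite{Cummings} for projections in general.

\begin{fact}
\label{fact:Projection}
If $\pi:\Q\to\P$ is a projection, then $\B(\P)$ is isomorphic to a complete subalgebra of $\B(\Q)$. If $\Q$ is also $\sigma$-closed, then II has winning strategies in $G(\P)$ and in $G(\B(\P)^+)$.
\end{fact}

For the second part, II privately builds a decreasing sequence in $\Q$ and plays its image under $\pi$, or under $e\circ\pi$.

\section{The diagonal chain forcing for a collection of sets}
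\label{sec:Forcing}

In this section and the next, $\kappa$ is a regular uncountable cardinal, and $T$ is a nonempty set of sequences of length less than $\kappa$, closed under initial segments and under unions of $\sub$-increasing sequences of length less than $\kappa$. We call the members of $T$ \emph{chains}, write $\lh(f)$ for the length of $f$, and let $\Tlim$ be the set of chains whose length is a nonzero limit ordinal.

\begin{defn}
\label{def:Forcing}
For $S\sub\Tlim$ and $f,g\in T$, write $g\le_S f$ if $f\sub g$ and $g\rest\delta\in S$ for every limit ordinal $\delta$ with $\lh(f)<\delta\le\lh(g)$.

Let $\calS$ be a nonempty collection of subsets of $\Tlim$. The \emph{diagonal chain forcing} $\P_\calS$ consists of the pairs $\kla{f,S}\in T\times\calS$, ordered by
\[\kla{g,S'}\le\kla{f,S}\iff g\le_S f\ \text{and}\ S'\sub S.\]
\end{defn}

The next definition describes a way of steering a chain into a given set.

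\begin{defn}
\label{def:Rule}
A \emph{rule} is a function $\rho$ with domain $T$ such that $f\conc\kla{\rho(f)}\in T$ for all $f\in T$. A chain $g$ \emph{follows $\rho$ at} $\xi<\lh(g)$ if $g(\xi)=\rho(g\rest\xi)$. The rule $\rho$ \emph{secures} a set $S\sub\Tlim$ if $S$ contains every $g\in\Tlim$ that follows $\rho$ at cofinally many $\xi<\lh(g)$.

A nonempty collection $\calS\sub\power(\Tlim)$ is \emph{securable} if
\begin{enumerate}[label=(\alph*)]
\item every member of $\calS$ is secured by some rule, and
\item the intersection of fewer than $\kappa$ members of $\calS$ always contains a member of $\calS$ as a subset.
\end{enumerate}
\end{defn}

\begin{lem}
\label{lem:Extension}
Suppose that $S$ is secured by a rule, $f\in T$, $\theta<\kappa$, and $\seq{\rho_i}{i<\theta}$ is a sequence of rules. Then there is a $g\le_S f$ of length at least $\theta$ that follows each $\rho_i$ at some $\xi\ge\lh(f)$.
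\end{lem}

\begin{proof}
Let $\rho$ secure $S$, and let $\alpha=\lh(f)$. By recursion, extend $f$ to a chain $g$ of length $\alpha+2\cdot\theta$ that follows $\rho_i$ at $\alpha+2\cdot i$ and follows $\rho$ at $\alpha+2\cdot i+1$, for every $i<\theta$. A limit ordinal $\delta$ with $\alpha<\delta\le\lh(g)$ has the form $\alpha+2\cdot i$ for a limit ordinal $i>0$. So $g\rest\delta$ follows $\rho$ cofinally often, and hence belongs to $S$.
\end{proof}

\begin{obs}
\label{obs:Vanishing}
Let $\calS$ be securable, and let $\kla{f_n,S_n}$, for $n<\omega$, be a decreasing sequence in $\P_\calS$ such that the lengths of the $f_n$ strictly increase. If $f=\bigcup_{n<\omega}f_n$ is not in $S_0$, then the sequence vanishes.
\end{obs}

\begin{proof}
By Lemma \ref{lem:Extension}, every condition has an extension $r=\kla{g,S}$ with $\lh(g)\ge\lh(f)$. Suppose that $r$ is compatible with every $\kla{f_n,S_n}$. Then $f\sub g$. If $\kla{h,S'}$ extends both $r$ and $\kla{f_0,S_0}$, then $f\sub h$ and $h\le_{S_0}f_0$. So $f\in S_0$, a contradiction.
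\end{proof}

\section{Projections of closed forcing}
\label{sec:Cover}

If the rules that have been used so far are made part of a condition, then the forcing becomes closed.

\begin{thm}
\label{thm:Cover}
If $\calS$ is securable, then there are a ${<}\kappa$-directed closed poset $\Q$ and a projection $\pi:\Q\to\P_\calS$.
\end{thm}

\begin{proof}
A condition in $\Q$ is a triple $q=\kla{f^q,S^q,R^q}$, where $\kla{f^q,S^q}\in\P_\calS$ and $R^q$ is a set of fewer than $\kappa$ rules, one of which secures $S^q$. Set $\pi(q)=\kla{f^q,S^q}$. We let $q'\le q$ if
\begin{enumerate}[label=(\roman*)]
\item $\pi(q')\le\pi(q)$ and $R^q\sub R^{q'}$, and
\item\label{item:Attend} if $f^{q'}\neq f^q$, then $f^{q'}$ follows each rule in $R^q$ at some $\xi\ge\lh(f^q)$.
\end{enumerate}
This relation is transitive: if $q''\le q'\le q$ and $f^{q''}\neq f^q$, then \ref{item:Attend} for $q''$ and $q$ follows from $q'\le q$ in case $f^{q'}\neq f^q$, and from $q''\le q'$ otherwise.

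The map $\pi$ is order preserving and onto. Suppose that $\kla{f,S}\le\pi(q)$, and let $\rho$ secure $S$. By Lemma \ref{lem:Extension}, there is a $g\le_S f$ that follows each rule in $R^q$ at some $\xi\ge\lh(f)$. Then $q'=\kla{g,S,R^q\cup\{\rho\}}$ extends $q$, and $\pi(q')\le\kla{f,S}$. Thus $\pi$ is a projection.

Now let $D\sub\Q$ be a nonempty directed set of size less than $\kappa$. The chains $f^q$, for $q\in D$, are pairwise comparable, so their union $f^*$ is in $T$. Let $S^*\in\calS$ be contained in every $S^q$, let $\rho^*$ secure $S^*$, and set
\[q^*=\Big\langle f^*,\ S^*,\ \{\rho^*\}\cup\bigcup_{q\in D}R^q\Big\rangle.\]
This is a condition, as $\kappa$ is regular. Fix $q\in D$. We show that $q^*\le q$.

\medskip
\noindent\emph{Case 1:} $f^*=f^{q'}$ for some $q'\in D$.

Let $q''\in D$ extend $q$ and $q'$. Then $f^{q''}=f^*$, so $q^*\le q''\le q$.

\medskip
\noindent\emph{Case 2:} Case 1 fails.

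Then $f^*\in\Tlim$, and for every $\xi<\lh(f^*)$, there are $q''\le q'\le q$ in $D$ with $\xi<\lh(f^{q'})<\lh(f^{q''})$. By \ref{item:Attend}, $f^*$ follows each rule in $R^q$ cofinally often. One of these rules secures $S^q$, so $f^*\in S^q$. Moreover, if $\delta$ is a limit ordinal with $\lh(f^q)<\delta<\lh(f^*)$, then $f^*\rest\delta=f^{q'}\rest\delta\in S^q$, for a suitable $q'\le q$ in $D$. So $q^*\le q$.
\end{proof}

\section{A collection that admits no tactic}
\label{sec:NoTactic}

Let $\kappa$ be regular and uncountable, and let $\nu=2^\kappa$, so that $\nu^\kappa=\nu$. Fix a set $B\sub\power(\nu)$ of size $\nu^+$. There will be one requirement for each $b\in B$. A chain assigns labels to the members of $B$, but at each stage, it only sees their traces on a small set.

\begin{defn}
\label{def:Collection}
A \emph{labeling} is a pair $\kla{u,m}$, where $u\in[\nu]^{\le\kappa}$ and $m$ is an injective partial function from $\power(u)$ to $\kappa$. Let $T$ be the set of all sequences
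\[f=\seq{\kla{u^f_\xi,m^f_\xi}}{\xi<\delta}\]
of labelings such that $\delta<\kappa$ and $u^f_\xi\sub u^f_\zeta$ whenever $\xi<\zeta<\delta$. We say that $f$ \emph{gives $b\in B$ the label $i$ at $\xi$} if $m^f_\xi(b\cap u^f_\xi)$ is defined and equal to $i$.

For $a\sub B$, let $S_a$ be the set of all $f\in\Tlim$ such that for every $b\in a$, there is an $i<\kappa$ such that $f$ gives $b$ the label $i$ at cofinally many $\xi<\lh(f)$. Finally, let
\[\calS=\{S_a\st a\in[B]^{\le\kappa}\}.\]
\end{defn}

Say that $u\sub\nu$ \emph{separates} $a\sub B$ if the map $b\mapsto b\cap u$ is injective on $a$. If $|a|\le\kappa$, then some $u$ of size at most $\kappa$ separates $a$, and so does every superset of $u$.

\begin{lem}
\label{lem:Securable}
The collection $\calS$ is securable and closed under intersections of $\kappa$ many sets. Moreover, $|T|\le\nu$ and $|\P_\calS|\le\nu^+$.
\end{lem}

\begin{proof}
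The intersection of sets $S_{a_j}$, $j<\kappa$, is $S_a$, where $a=\bigcup_{j<\kappa}a_j$. To secure $S_a$, fix an injection $\ell:a\to\kappa$ and a set $v\in[\nu]^{\le\kappa}$ that separates $a$. For $f\in T$, let $\rho_a(f)=\kla{u,m}$, where
\[u=v\cup\bigcup_{\xi<\lh(f)}u^f_\xi\quad\text{and}\quad m=\{\kla{b\cap u,\ell(b)}\st b\in a\}.\]
Then $\rho_a$ is a rule. Wherever a chain follows $\rho_a$, it gives each $b\in a$ the label $\ell(b)$. So $\rho_a$ secures $S_a$.

The second component of a labeling has size at most $\kappa$, being an injection into $\kappa$. So there are $\nu^\kappa=\nu$ labelings, and $|T|\le\nu$. Finally, $|\calS|\le(\nu^+)^\kappa=\nu^+$.
\end{proof}

Thus, a condition can carry $\kappa$ many requirements, while a move adds fewer than $\kappa$ many labelings to the chain. The next lemma exploits this gap.

\begin{lem}
\label{lem:NoTactic}
For every tactic $t$ on $\P_\calS$, there is a vanishing sequence $\seq{p_n}{n<\omega}$ with $p_{n+1}\le t(p_n)$ for all $n$.
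\end{lem}

\begin{proof}
Call a condition a \emph{blank extension} of $\kla{f,S}$ if it has the form $\kla{f\conc\kla{\kla{u,\emptyset}},S'}$ with $S'\sub S$. Such a condition extends $\kla{f,S}$, and its last entry gives no labels. If $p=\kla{g,S}$ and $t(p)=\kla{h,S'}$, then for $b\in B$, let $L(p,b)$ be the set of labels that $h$ gives $b$ at ordinals $\xi\ge\lh(g)$.

For $f\in T$ and $\eta<\kappa$, let $Z(f,\eta)$ be the set of all $b\in B$ for which there is an $S\in\calS$ such that
\[L(p,b)\cap\eta\neq\emptyset\quad\text{for every blank extension $p$ of $\kla{f,S}$}.\]

\noindent\emph{Claim:} $|Z(f,\eta)|<\kappa$.

\begin{proof}[Proof of Claim]
Suppose that $a\sub Z(f,\eta)$ has size $\kappa$. For $b\in a$, let $S^b$ witness that $b\in Z(f,\eta)$. By Lemma \ref{lem:Securable}, $S=\bigcap_{b\in a}S^b$ is in $\calS$. Let $u\in[\nu]^{\le\kappa}$ separate $a$ and contain every $u^f_\xi$. Then
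\[p=\kla{f\conc\kla{\kla{u,\emptyset}},S}\]
is a blank extension of $\kla{f,S^b}$, for all $b\in a$ at once. Let $h$ be the first coordinate of $t(p)$. For each $b\in a$, there are then a $\xi_b$ with $\lh(f)<\xi_b<\lh(h)$ and an $i_b<\eta$ such that $h$ gives $b$ the label $i_b$ at $\xi_b$.

If $\xi_b=\xi_{b'}=\xi$ and $i_b=i_{b'}$, then $b\cap u^h_\xi=b'\cap u^h_\xi$, because $m^h_\xi$ is injective. Since $u\sub u^h_\xi$, this implies that $b=b'$. So $b\mapsto\kla{\xi_b,i_b}$ is an injection from $a$ into $\lh(h)\times\eta$. This is impossible, as the latter set has size less than $\kappa$.
\end{proof}

Since $|T|\le\nu$, the union of all the sets $Z(f,\eta)$ has size at most $\nu$. Fix a $b\in B$ outside of this union. We define conditions $q_n=\kla{f_n,S_n}$ and $p_n$ by recursion, starting with $q_0=\kla{\emptyset,S_{\{b\}}}$. Given $q_n$, let $\eta_n<\kappa$ be greater than every label that $f_n$ gives $b$. There is such an ordinal because $\kappa$ is regular and $b$ gets at most one label at each stage. As $b\notin Z(f_n,\eta_n)$, there is a blank extension $p_n$ of $q_n$ with
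\[L(p_n,b)\cap\eta_n=\emptyset.\]
Let $q_{n+1}=t(p_n)$. Then $p_{n+1}\le t(p_n)$ for all $n$, and the lengths of the $f_n$ strictly increase.

Let $f=\bigcup_{n<\omega}f_n$, and suppose that $f$ gives $b$ the label $i$ at some stage. Then so does some $f_n$, and $i<\eta_j$ for all $j\ge n$. But every label that $f$ gives $b$ in the interval $[\lh(f_j),\lh(f_{j+1}))$ belongs to $L(p_j,b)$, and so is at least $\eta_j$. Hence $f$ does not give $b$ the label $i$ at any $\xi\ge\lh(f_n)$. This shows that $f\notin S_{\{b\}}$. By Observation \ref{obs:Vanishing}, the sequence of the $q_n$ vanishes, and since $p_n\le q_n$, so does the sequence of the $p_n$.
\end{proof}

We can now answer Jech's question.

\begin{thm}
\label{thm:Main}
Let $\kappa$ be a regular uncountable cardinal. There is a complete Boolean algebra $\B$ of density at most $(2^\kappa)^+$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
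\item $\B$ is isomorphic to a complete subalgebra of the completion of a ${<}\kappa$-directed closed poset,
\item II has a winning strategy in $G(\B^+)$,
\item II has no winning tactic in $G(\B^+)$, and so $\B$ is not $\sigma$-closed.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\B=\B(\P_\calS)$, where $\calS$ is as in Definition \ref{def:Collection}. The bound on the density comes from Lemma \ref{lem:Securable}. The same lemma, Theorem \ref{thm:Cover} and Fact \ref{fact:Projection} give (1) and (2). Lemmas \ref{lem:NoTactic} and \ref{lem:Transfer} give (3).
\end{proof}

\section{The Banach--Mazur game}
\label{sec:BM}

A $2$-tactic can use the chain to store information about earlier moves; see Observation \ref{obs:TwoTactic}. In the Banach--Mazur game, the outcome of a run need only be a point, so we can work with finite chains, which store very little. The requirements will be ordinals, and attending to $\beta$ will mean agreeing with a random real $r_\beta$.

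\subsection{The model}
\label{subsec:Model}

Let $V_0$ satisfy \GCH, and let $\lambda=\aleph_{\omega+1}$. By the Erd\H{o}s--Rado theorem,
\begin{equation}
\label{eq:ER}
V_0\models\lambda\to(\omega)^n_{2^\omega}\quad\text{for all $n<\omega$}.
\end{equation}
Let $V_1$ be a ccc extension of $V_0$ satisfying Martin's Axiom and $2^\omega=\lambda$. In $V_1$, there is a sequence $\seq{A_\beta}{\beta<\lambda}$ of infinite subsets of $\omega$ such that for $\beta<\gamma$, the set $A_\beta\setminus A_\gamma$ is finite and $A_\gamma\setminus A_\beta$ is infinite. In particular, each $A_\beta$ has infinite complement.

Give $\Omega=\prod_{l<\omega}\{1,\ldots,2^l\}$ the product of the uniform probability measures. Let $\vec{r}=\seq{r_\beta}{\beta<\lambda}$ be generic over $V_1$ for the measure algebra of $\Omega^\lambda$, and let $V=V_1[\vec{r}\,]$. We work in $V$ for the rest of the section. For $d\in{}^\omega\omega$, set
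\[E(d)=\{\beta<\lambda\st d(l)=r_\beta(l)\ \text{for infinitely many $l$}\},\]
and for $\beta<\lambda$, let $W_\beta=V_1[\vec{r}\,\rest(\lambda\setminus\{\beta\})]$.

\begin{fact}
\label{fact:Model}
The following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{item:Club} $\lambda$ is regular, and every club in $\lambda$ contains a club that belongs to $V_0$.
\item\label{item:Different} If $d\in W_\beta$, then $\beta\notin E(d)$.
\item\label{item:Support} Let $I\in V_0$, and let $\seq{x_a}{a\in I}$ be a sequence of reals. Then there is a function $w:I\times\omega\to\lambda$ in $V_0$ with the following property: if $\seq{a_n}{n<\omega}\in V_0$ is a sequence of members of $I$, and $\beta<\lambda$ differs from $w(a_n,i)$ for all $n,i<\omega$, then $\seq{x_{a_n}}{n<\omega}\in W_\beta$.
\end{enumerate}
\end{fact}

\begin{proof}
Part \ref{item:Club} holds because $V$ is a ccc extension of $V_0$. For \ref{item:Different}, recall that $r_\beta$ is random over $W_\beta$, by Fubini's theorem. The set of $r\in\Omega$ with $r(l)=d(l)$ has measure at most $2^{-l}$. So the set of $r$ that agree with $d$ infinitely often is a Borel null set coded in $W_\beta$.

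For \ref{item:Support}, choose in $V_1$ names $\dot{x}_a$ for the $x_a$ such that $\dot{x}_a$ depends only on a countable set $z(a)\sub\lambda$ of coordinates. Since $V_1$ is a ccc extension of $V_0$, there is a $w\in V_0$ with $z(a)\sub\{w(a,i)\st i<\omega\}$ for all $a\in I$. Given $\seq{a_n}{n<\omega}$ and $\beta$ as in the statement, the sequence $\seq{\dot{x}_{a_n}}{n<\omega}$ is in $V_1$, and none of its terms depends on the coordinate $\beta$. So it can be evaluated in $W_\beta$.
\end{proof}

\subsection{The space}

\begin{defn}
For $s\in{}^{<\omega}\omega$, $\beta<\lambda$ and $n<\omega$, let $[s]=\{d\in{}^\omega\omega\st s\sub d\}$ and
\[K(\beta,n)=\{d\in{}^\omega\omega\st E(d)\not\sub\beta,\ \text{and $d(l)=0$ for all $l\in A_\beta\setminus n$}\}.\]
Let $X$ be the set ${}^\omega\omega$, with the topology generated by the sets $[s]$, the sets $K(\beta,n)$, and the complements of the sets $K(\beta,n)$. Let
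\[U(s,\beta)=[s]\cap K(\beta,\lh(s)).\]
\end{defn}

The generating sets are clopen, and the topology refines the usual one. So $X$ is zero-dimensional and Hausdorff, and hence completely regular. The sets $U(s,\beta)$ play the role of the conditions $\kla{f,S}$. Each of them is nonempty, since it contains the extension of $s$ that, from $\lh(s)$ on, is $0$ on $A_\beta$ and agrees with $r_\beta$ off $A_\beta$. The next observation is immediate from the definition.

\begin{obs}
\label{obs:Inclusion}
Suppose that $\beta\le\gamma$, that $s\sub t$, that $t(l)=0$ whenever $l\in A_\beta$ and $\lh(s)\le l<\lh(t)$, and that $A_\beta\setminus\lh(t)\sub A_\gamma$. Then $U(t,\gamma)\sub U(s,\beta)$. In particular, if $\beta\le\gamma$, then this inclusion holds whenever $t$ is $s$ followed by sufficiently many zeros.
\end{obs}

\begin{lem}
\label{lem:PiBase}
Every nonempty open subset of $X$ contains a set of the form $U(t,\beta)$.
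\end{lem}

\begin{proof}
It suffices to consider a nonempty set of the form
\[O=[s]\cap\bigcap_{i<M}K(\beta_i,m_i)\setminus\bigcup_{j<N}K(\gamma_j,n_j),\]
where $M,N<\omega$. Fix $d\in O$. Let $A=\bigcup_{i<M}A_{\beta_i}$, and let $\beta$ be the largest $\beta_i$, or $0$ if $M=0$. Then $A\setminus A_\beta$ is finite. For each $j<N$, at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item\label{item:Visible} $d(l)\neq0$ for some $l\in A_{\gamma_j}\setminus n_j$,
\item\label{item:Invisible} $E(d)\sub\gamma_j$.
\end{enumerate}
In case \ref{item:Invisible}, we have $\beta_i<\gamma_j$ for all $i<M$, because $E(d)\not\sub\beta_i$. So in this case, $A_{\gamma_j}\setminus A$ is infinite.

Let $n$ be greater than $\lh(s)$, than every $n_j$, and than a witness $l$ for each $j$ satisfying \ref{item:Visible}. Extend $d\rest n$ to a finite sequence $t$ by setting $t(l)=0$ for $l\in A\setminus n$ and $t(l)=1$ for the other $l\ge n$. Make $t$ long enough that $A\setminus\lh(t)\sub A_\beta$, and that for each $j$ satisfying \ref{item:Invisible}, the set $A_{\gamma_j}\setminus A$ meets $[n,\lh(t))$.

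Then $[t]\sub[s]$, and $[t]$ is disjoint from every $K(\gamma_j,n_j)$. Let $d'\in U(t,\beta)$ and $i<M$. Then $E(d')\not\sub\beta_i$, as $\beta_i\le\beta$. Moreover, $d'$ agrees with $d$ below $n$ and is $0$ on $A\setminus n$, so it is $0$ on $A_{\beta_i}\setminus m_i$. Thus $d'\in K(\beta_i,m_i)$, and we have shown that $U(t,\beta)\sub O$.
\end{proof}

\begin{lem}
\label{lem:BMStrategy}
Nonempty has a winning strategy in the Banach--Mazur game on $X$.
\end{lem}

\begin{proof}
In round $n$, Nonempty chooses a set $U(s_n,\beta_n)$ contained in Empty's move. She extends $s_n$ to a sequence $t_n$, longer than $t_{n-1}$ if $n>0$, such that
\begin{enumerate}[label=(\roman*)]
\item $t_n(l)=0$ whenever $l\in A_{\beta_n}$ and $\lh(s_n)\le l<\lh(t_n)$,
\item\label{item:Serve} for each $j\le n$, there is an $l$ with $n\le l<\lh(t_n)$ and $t_n(l)=r_{\beta_j}(l)$.
\end{enumerate}
This is possible because $A_{\beta_n}$ has infinite complement. She then plays $U(t_n,\beta_n)$, which is a legal move by Observation \ref{obs:Inclusion}.

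The sets $U(t_n,\beta_n)$ are nonempty and decreasing, so $t_0\sub t_1\sub\cdots$. Let $d=\bigcup_{n<\omega}t_n$, and fix $n$. By \ref{item:Serve}, $\beta_n\in E(d)$. Every $t_j$ is an initial segment of a member of $U(t_n,\beta_n)$, so $d$ is $0$ on $A_{\beta_n}\setminus\lh(t_n)$. Hence $d\in U(t_n,\beta_n)$, and Nonempty wins.
\end{proof}

\subsection{The failure of $k$-tactics}

\begin{lem}
\label{lem:BMNoTactic}
Let $1\le k<\omega$. Nonempty has no winning $k$-tactic in the Banach--Mazur game on $X$.
\end{lem}

\begin{proof}
Let $\sigma$ be a $k$-tactic. For $1\le j\le k$, sequences $s_0,\ldots,s_{j-1}\in{}^{<\omega}\omega$ and ordinals $\alpha_0<\cdots<\alpha_{j-1}<\lambda$, Lemma \ref{lem:PiBase} gives a $t$ and an ordinal $\beta=\beta(\vec{s},\vec{\alpha})$ with
\[U(t,\beta)\sub\sigma\big(U(s_0,\alpha_0),\ldots,U(s_{j-1},\alpha_{j-1})\big).\]
By Fact \ref{fact:Model}\ref{item:Club}, there is a club $C\in V_0$ such that $\beta(\vec{s},\vec{\alpha})<\gamma$ for all $\vec{s}$, whenever $\gamma\in C$ and the members of $\vec{\alpha}$ are less than $\gamma$.

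Let $1\le j\le k$ and $a=\{\alpha_0<\cdots<\alpha_j\}\sub C$. By Observation \ref{obs:Inclusion}, we can choose a function $F_a:({}^{<\omega}\omega)^j\to{}^{<\omega}\omega$ such that $F_a(s_0,\ldots,s_{j-1})$ is always longer than $s_{j-1}$ and
\begin{equation}
\label{eq:NextMove}
U\big(F_a(s_0,\ldots,s_{j-1}),\alpha_j\big)\sub\sigma\big(U(s_0,\alpha_0),\ldots,U(s_{j-1},\alpha_{j-1})\big).
\end{equation}
Each $F_a$ is a real, up to a recursive coding. Let $w\in V_0$ be given by Fact \ref{fact:Model}\ref{item:Support}, applied to $\seq{F_a}{a\in[C]^{k+1}}$.

\medskip
\noindent\emph{Claim:} There is an increasing sequence $\seq{\gamma_n}{n<\omega}\in V_0$ of members of $C$ such that, setting $a_n=\{\gamma_n,\ldots,\gamma_{n+k}\}$, every $\beta\ge\gamma_{k+1}$ belongs to $\{w(a_n,i)\st i<\omega\}$ for only finitely many $n$.

\begin{proof}[Proof of Claim]
Work in $V_0$. Let $C'\sub C$ be a club such that $w(a,i)<\gamma$ whenever $\gamma\in C'$, $a\in[C\cap\gamma]^{k+1}$ and $i<\omega$. Given a set of $2k+2$ members of $C'$, with lower half $a$ and upper half $a'$, let its color be
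\[\{\kla{i,j}\in\omega\times\omega\st w(a,i)=w(a',j)\}.\]
By \eqref{eq:ER}, there is a homogeneous set of order type $\omega$. Let $\seq{\gamma_n}{n<\omega}$ enumerate it. Suppose that $\beta$ belongs to $\{w(a_n,i)\st i<\omega\}$ for infinitely many $n$. Then $\beta=w(a_n,i)=w(a_{n'},j)$ for some $n$, $i$, $j$ and some $n'>n+k$. The sets $a_n\cup a_{n'}$ and $a_0\cup a_{n'}$ have the same color, so $w(a_0,i)=w(a_{n'},j)=\beta$. By the choice of $C'$, it follows that $\beta<\gamma_{k+1}$.
\end{proof}

Let $s_0=\emptyset$. For $n\ge1$, let $j=\min(n,k)$, and set
\[s_n=F_{\{\gamma_{n-j},\ldots,\gamma_n\}}(s_{n-j},\ldots,s_{n-1}).\]
By \eqref{eq:NextMove}, the sets $U(s_n,\gamma_n)$ are the moves of Empty in a run in which Nonempty follows $\sigma$. These sets are nonempty and decreasing, and the lengths of the $s_n$ strictly increase. So $d=\bigcup_{n<\omega}s_n$ is in ${}^\omega\omega$, and it is the only point that can belong to all of them.

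Let $\gamma_{k+1}\le\beta<\lambda$. By the claim, there is an $N$ such that $\beta\neq w(a_n,i)$ for all $n\ge N$ and all $i$. By the choice of $w$, the sequence $\seq{F_{a_n}}{N\le n<\omega}$ is in $W_\beta$. Now
\[s_{n+k}=F_{a_n}(s_n,\ldots,s_{n+k-1})\]
for every $n$. So $d$ can be computed from that sequence and the finite parameters $s_N,\ldots,s_{N+k-1}$. Hence $d\in W_\beta$, and $\beta\notin E(d)$, by Fact \ref{fact:Model}\ref{item:Different}.

We have shown that $E(d)\sub\gamma_{k+1}$. Thus $d\notin U(s_{k+1},\gamma_{k+1})$, and Nonempty loses the run.
\end{proof}

Lemmas \ref{lem:BMStrategy} and \ref{lem:BMNoTactic} prove the following.

\begin{thm}
\label{thm:BM}
Every model of \GCH{} has a ccc extension in which there is a zero-dimensional Hausdorff space $X$ such that, in the Banach--Mazur game on $X$, Nonempty has a winning strategy, but no winning $k$-tactic for any $k$.
\end{thm}

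\begin{cor}
\label{cor:Independence}
If \ZFC{} is consistent, then it does not decide the statement that Nonempty has a winning $2$-tactic on every $T_3$ space on which she has a winning strategy.
\end{cor}

\begin{proof}
By \cite{BDMY}, the statement follows from $\GCH+\square$, so it holds in $L$. It fails in the model of Theorem \ref{thm:BM}.
\end{proof}

\section{Limitations}
\label{sec:Limitations}

By Corollary \ref{cor:Independence}, the space of Theorem \ref{thm:BM} cannot be obtained in \ZFC. We now turn to the sharpness of Theorem \ref{thm:Main}, beginning with the size of the algebra.

\begin{cor}
Assume $2^\omega=2^{\omega_1}$. Then the least density of a complete Boolean algebra $\B$ such that II has a winning strategy in $G(\B^+)$, but $\B$ is not $\sigma$-closed, is $(2^\omega)^+$. In particular, under Martin's Maximum, it is $\omega_3$.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{thm:Main} for $\kappa=\omega_1$. The lower bound is the theorem of \cite{Velickovic}: if $\B$ has density at most $2^\omega$ and II has a winning strategy in $G(\B^+)$, then $\B$ is $\sigma$-closed. Martin's Maximum implies $2^\omega=2^{\omega_1}=\omega_2$, by \cite{FMS}.
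\end{proof}

Next, Lemma \ref{lem:NoTactic} does not extend to $2$-tactics. The proof is a coding argument of the kind used in \cite{Debs} and \cite{BDMY}.

\begin{obs}
\label{obs:TwoTactic}
Let $\calS$ be as in Definition \ref{def:Collection}. Then II has a winning $2$-tactic in $G(\P_\calS)$.
\end{obs}

\begin{proof}
First, $S_{a'}\sub S_a$ implies $a\sub a'$. For if $b\in a\setminus a'$, then let $u$ separate $a'\cup\{b\}$, and let $\kla{u,m}$ be a labeling in which $m$ is defined exactly on the traces of the members of $a'$. The constant chain of length $\omega$ with value $\kla{u,m}$ is in $S_{a'}\setminus S_a$.

For each $a\in[B]^{\le\kappa}$, fix an injection $\ell_a:a\to\kappa$ and a rule $\rho_a$ securing $S_a$. Suppose that I has played $\kla{f_j,S_{a_j}}$, for $j\le n$. Player II keeps the second coordinate. She extends $f_n$ by a labeling $\kla{u,m}$ such that the range of $m$ codes the finite sequence $\seq{\ell_{a_n}[a_j]}{j\le n}$ of subsets of $\kappa$, and then follows each of $\rho_{a_0},\ldots,\rho_{a_n}$ once.

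This can be done by a $2$-tactic. For $n>0$, the previous move of I determines $a_{n-1}$ and $\lh(f_{n-1})$, and $a_0,\ldots,a_{n-1}$ can then be decoded from the entry $f_n(\lh(f_{n-1}))$. The union $f$ of the chains played follows every $\rho_{a_n}$ cofinally often. So $\kla{f,S_a}$, where $a=\bigcup_{n<\omega}a_n$, is a lower bound for the run.
\end{proof}

\section{Open questions}
\label{sec:Questions}

When $2^\omega<2^{\omega_1}$, there is a gap between Theorem \ref{thm:Main} and the result of \cite{Velickovic}.

\begin{question}
Does \ZFC{} prove that there is a counterexample to Jech's question of density $(2^\omega)^+$?
\end{question}

Our algebra separates properties \ref{item:Tactic} and \ref{item:Strategy} of the introduction, but not \ref{item:Closed} and \ref{item:Tactic}.

\begin{question}
Does \ZFC{} prove that there is a complete Boolean algebra $\B$ that is not $\sigma$-closed, although II has a winning tactic in $G(\B^+)$?
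\end{question}

Finally, on the space of Section \ref{sec:BM}, no $k$-tactic wins at all, so the exact form of Telg\'arsky's conjecture is untouched.

\begin{question}
Is it consistent that on some $T_3$ space, Nonempty has a winning $3$-tactic but no winning $2$-tactic?
\end{question}

\end{document}
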